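\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{K_\Lambda}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dV}{\,d\hat V}
\numberwithin{equation}{section}

\title{De Sitter Expansion in Inhomogeneous Anisotropic Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An initially expanding universe with ``flat'' or ``open'' spatial topology cannot
recollapse globally. Whether a positive cosmological constant forces it to
inflate is a harder question, answered so far in 2+1 dimensions, under symmetry
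assumptions, or for special classes of data. Here we treat 3+1 dimensional
cosmologies with \emph{no symmetry and no smallness assumption}. We assume that
matter obeys the weak and strong energy conditions and that mean curvature flow
is not stopped by a singularity, which allows black holes with crushing
singularities. We prove that, for every compact topology that carries no metric
of positive scalar curvature, including the torus, the volume of space is
asymptotic to a positive constant times the de Sitter exponential. In a region
filling a definite fraction of space, the averages of the matter density, the
squared shear and the spatial scalar curvature decay like the inverse square of
the scale factor. A set of freely falling observers of positive initial volume
lives and inflates forever. The topological condition is sharp.
\end{abstract}

\section{Introduction}

Inflation is meant to explain why the universe is homogeneous, so it should be
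able to begin in a universe that is not. Simulations with large inhomogeneities
on a torus indicate that it can: some regions collapse to black holes while the
rest inflates \cite{East}. The simplest analytic version of the problem replaces
the inflaton potential by a cosmological constant $\Lambda>0$ and asks what
happens to an arbitrary initially expanding universe.

Kleban and Senatore \cite{KS} showed that if the spatial topology admits no
metric of positive scalar curvature, then no slice has maximal volume, and every
slice expands somewhere at least as fast as de Sitter space. As they pointed
out, this says nothing about the size of the expanding region. It could shrink
to a point, and the total volume could stay bounded for all time.

The difficulty is that the volume responds to the integral of the spatial scalar
curvature, and in three dimensions topology puts no upper bound on this integral.
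Topology does constrain the curvature along least-area surfaces, through the
Gauss--Bonnet theorem, and such surfaces must grow. But large area does not imply
large volume, because surfaces can be packed into ever thinner layers.

Our idea is to rule out this packing dynamically. Consider a topologically
non-trivial family of surfaces sweeping through space. Assign it a cost equal to
its average area, except that tightly packed portions are counted twice. We will
see that the cheapest family obeys a Gauss--Bonnet inequality wherever the
threshold for ``tightly packed'' is placed. As a result the least cost and the
least area both grow at the de Sitter rate, with errors that are integrable in
time and independent of the threshold. At a given time we can place the threshold
so that the two nearly agree. They then nearly agree forever. So most of the area
never becomes tightly packed, and the volume must keep up with it.

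In this paper we turn this outline into a proof, and use the resulting volume
bound to control the late-time geometry.

\subsection{Relation to previous work}

Wald \cite{Wald} proved convergence to de Sitter space for expanding Bianchi
cosmologies other than type IX. The absence of global recollapse without symmetry
is due to Barrow and Tipler \cite{BT} and to Kleban and Senatore \cite{KS}, who
proposed mean curvature flow as a probe of the future. Creminelli, Senatore and
Vasy \cite{CSV} proved de Sitter volume growth and convergence on average in 2+1
dimensions. We use their bound on the mean curvature and their existence theorem
for the flow. Creminelli, Hershkovits, Senatore and Vasy \cite{CHSV} proved a
no-hair theorem in 3+1 dimensions when an isometry group has two-dimensional
orbits, and Wang and Senatore \cite{WS} obtained volume bounds for suitable scalar
potentials under the same symmetry. The case without symmetry is posed as an open
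problem in \cite{HS}. Our theorem removes the symmetry from the volume growth
result of \cite{CHSV}. Its conclusions about the local geometry are weaker than
the pointwise ones available with symmetry. For particular matter models and
classes of data, sharper asymptotics follow from evolution estimates; see for
instance \cite{Ringstrom,Mondal}.

The closest result without symmetry is that of Mirbabayi \cite{Mir}. Using only
the weak energy condition, he showed that least-area incompressible surfaces of
positive genus grow exponentially under the flow, with at least half the de
Sitter exponent. The idea of following a minimizer through the flow is taken from
that work. He also observed that the instantaneous growth rate of the total volume
has no such lower bound. This is consistent with our theorem, which is asymptotic.

When the Yamabe invariant of space is negative, a lower bound on scalar curvature
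gives a lower bound on volume directly, as in the theory of the reduced
Hamiltonian \cite{FM,FK,MM}. This gives nothing for the torus, for the other flat,
Nil, Sol and Seifert manifolds, or for graph manifolds. To our knowledge it was not
known for these topologies that the volume even tends to infinity.

Our curvature inequality is a nonlinear version of Stern's inequality for harmonic
maps to the circle \cite{Stern}. Versions for $p$-harmonic functions appear in
\cite{AMMO,HMT}, and Bray and Stern \cite{BS} handle non-separating spheres by a
different method from ours. The main new step here is the comparison of two
functionals of linear growth along the flow.

\section{An ``eternal expansion'' theorem}

We make four assumptions:
\begin{itemize}
\item[(A1)] The spacetime is a smooth, connected, 3+1 dimensional cosmology with
a compact spacelike Cauchy surface $M_0$ whose mean curvature $K$ is everywhere
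positive.

\item[(A2)] The underlying 3-manifold $M$ is orientable and admits no metric of
positive scalar curvature. These are the ``flat'' and ``open'' topologies of
\cite{KS}. A non-orientable $M$ is covered if its orientable double cover is.

\item[(A3)] Einstein's equations $G_{\mu\nu}=8\pi G_N(T_{\mu\nu}-\Lambda g_{\mu\nu})$
hold with $\Lambda>0$. The matter obeys the weak and strong energy conditions: for
every unit timelike vector $n$,
\[
\rho\equiv T_{\mu\nu}n^\mu n^\nu\ge0,\qquad
P\equiv 8\pi G_N\big(T_{\mu\nu}-\tfrac12Tg_{\mu\nu}\big)n^\mu n^\nu\ge0 .
\]

\item[(A4)] The mean curvature flow $M_\lambda$ of $M_0$, in which each point moves
with velocity $Kn^\mu$ along the future unit normal, exists for all $\lambda\ge0$.
\end{itemize}
Assumptions (A1), (A3) and (A4) all hold in the setting of \cite{CHSV}, and we
require none of the symmetry used there. We discuss (A4) in Sec.~\ref{sec:bh}.

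We write $h_\lambda$ for the metric of $M_\lambda$, $R^{(3)}$ for its scalar
curvature, $V(\lambda)$ for its volume, and $\langle\cdot\rangle$ for the volume
average over it. The extrinsic curvature is $K_{ij}=\frac13Kh_{ij}+\sigma_{ij}$,
with $\sigma^2=\sigma_{ij}\sigma^{ij}$. The quantities $\rho$ and $P$ are evaluated
on the normal to the slice, or on the tangent when we follow a geodesic. Finally
$\KL^2=24\pi G_N\Lambda$. In the flat slicing of de Sitter space $K=\KL$, proper
time is $t=\KL\lambda$, and the scale factor is $e^{\KL^2\lambda/3}$.

\begin{theorem}
Assume \textup{(A1)--(A4)}.
\begin{enumerate}
\item[(a)] The volume grows exactly at the de Sitter rate:
\[
\lim_{\lambda\to\infty}e^{-\KL^2\lambda}\,V(\lambda)=V_\infty,\qquad 0<V_\infty<\infty .
\]

\item[(b)] There are constants $c,C>0$ such that every sufficiently late slice
contains a compact region $\Omega_\lambda$ with
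$\Vol\Omega_\lambda\ge c\,V(\lambda)$ and
$\Area(\partial\Omega_\lambda)\le C\,V(\lambda)^{2/3}$, on which
\[
\frac1{\Vol\Omega_\lambda}\int_{\Omega_\lambda}
\Big(16\pi G_N\rho+\sigma^2+|K^2-\KL^2|+|R^{(3)}|\Big)\,dV
\le C\,e^{-\frac23\KL^2\lambda}.
\]

\item[(c)] On the whole slice,
$\langle|K-\KL|\rangle\to0$ and
$\int_0^\infty\langle K(\sigma^2+P)\rangle\,d\lambda<\infty$.
Along a set of flow lines that fills a fraction of $M_\lambda$ tending to one,
$h_\lambda^{-1}h_{\lambda+\ell}\to e^{\frac23\KL^2\ell}\,\mathrm{Id}$ as
$\lambda\to\infty$, uniformly for bounded $\ell\ge0$.

\item[(d)] For a set of points of $M_0$ of positive volume, the geodesic normal to
$M_0$ is future complete and maximizes the proper time $t$ from $M_0$ forever.
Along it, the volume element $J$, expansion $\theta$ and shear $\varsigma$ of the
normal congruence satisfy
\[
\lim_{t\to\infty}e^{-\KL t}J\in(0,\infty),\qquad \theta\to\KL,\qquad
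\int_0^\infty(\varsigma^2+P)\,dt<\infty .
\]
\end{enumerate}
\end{theorem}

The area bound in (b) says that $\Omega_\lambda$ is macroscopic: its ratio of
volume to boundary area grows at least like the scale factor. The decay rate in (b)
cannot be improved, since it is attained by $R^{(3)}$ in a compact open FRW
universe. The constants depend on the spacetime.

We prove (a)--(c) in Sec.~\ref{sec:proof} and (d) in Sec.~\ref{sec:fate}. One
Riemannian lemma is deferred to Appendix~\ref{app}. In the proofs we use units
with $\KL=1$.

\subsection{Proof of the theorem}\label{sec:proof}

\paragraph{The flow.}
We identify the slices with $M$ along the flow lines. The evolution equations
\cite{EH,CSV} and the Hamiltonian constraint are
\begin{gather}
\partial_\lambda h_{ij}=2KK_{ij},\qquad
\partial_\lambda K=\Delta K-K\big(\tfrac13(K^2-1)+\sigma^2+P\big),\label{flow}\\
R^{(3)}=16\pi G_N\rho+\sigma^2+\tfrac23(1-K^2).\label{constraint}
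\end{gather}
By the maximum principle $K$ stays positive. Since $P\ge0$,
\[
(\partial_\lambda-\Delta)K^2\le-\tfrac23K^2(K^2-1)\le-\tfrac23(K^2-1).
\]
Fix $b>0$ with $K^2\le1+b^2$ on $M_0$. The maximum principle then gives, as in
\cite{CSV},
\begin{equation}\label{Kmax}
K^2\le1+\epsilon^2,\qquad \epsilon(\lambda)\equiv b\,e^{-\lambda/3}.
\end{equation}
So the constraint can be written
\begin{equation}\label{q}
R^{(3)}=q-\tfrac23\epsilon^2,\qquad
q\equiv16\pi G_N\rho+\sigma^2+\tfrac23(1+\epsilon^2-K^2),
\end{equation}
where each of the three terms in $q$ is non-negative.

We remove the expected expansion by setting $\hat h=e^{-2\lambda/3}h$. This metric
has volume $\hat V=e^{-\lambda}V$ and scalar curvature
$\hat R=e^{2\lambda/3}q-\frac23b^2$. Regarding the shear as an endomorphism,
\begin{equation}\label{D}
\partial_\lambda\hat h=2\hat h(D\,\cdot,\cdot),\qquad
D=\tfrac13(K^2-1)\,\mathrm{Id}+K\sigma,\qquad
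\partial_\lambda\, d\hat V=(K^2-1)\dV .
\end{equation}
By \eqref{Kmax}, $\hat V\exp(-\int_0^\lambda\epsilon^2)$ is non-increasing. Hence
$\hat V$ is bounded and has a finite limit $V_\infty$. The content of (a) is that
$V_\infty\ne0$.

\paragraph{Topology.}
We need two known facts. First, by geometrization, a closed orientable 3-manifold
with no aspherical prime summand is a connected sum of spherical space forms and
copies of $S^2\times S^1$, and so carries positive scalar curvature \cite{AFW,GL}.
Second, every closed orientable aspherical 3-manifold has a finite cover with
positive first Betti number \cite{Agol,AFW}.

By (A2), then, $M=X\#Y$ with $X$ aspherical. Let $X'$ be a finite cover of $X$ with
$b_1(X')>0$. Then $N=X'\#Y\#\cdots\#Y$ is a finite cover of $M$, and there is a
smooth map $\phi:N\to X'$ of degree one. Choose an integral class $\xi'\in
H^1(X';\mathbb R)$ and a closed two-form $\omega'$ with
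$\int_{X'}\xi'\wedge\omega'=1$. Set $\xi=\phi^*\xi'$ and $\omega_0=\phi^*\omega'$.

Let $W\subset H^1(N;\mathbb R)$ be the span of the Poincar\'e duals of the embedded
two-spheres in $N$, and define
\[
\cA=\{\text{closed $L^2$ one-forms $\alpha$ on $N$ with }[\alpha]\in\xi+W\}.
\]
This affine space does not depend on the metric. Since $\pi_2(X')=0$, the form
$\omega_0$ integrates to zero on every sphere. Therefore
\begin{equation}\label{pairing}
\int_N\alpha\wedge\omega_0=1\qquad\text{for all }\alpha\in\cA .
\end{equation}
For the torus one can simply take $N=T^3$, $W=0$ and $\xi=[dx^1]$.

We pull $\hat h$, $K$, $\sigma$ and $q$ back to $N$. Until the end of the proof of
(b), integrals are over $N$ with measure $d\hat V$, and $\hat V_N$ is the total
volume of $N$, a fixed multiple of $\hat V$. For $\alpha\in\cA$ we write
$s=|\alpha|_{\hat h}$ and, where $s>0$, $\nu=\alpha^\sharp/s$. Locally $\alpha=du$,
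and $s$ measures how tightly the level surfaces of $u$ are packed.

\paragraph{The cost of a family of surfaces.}
For $L\ge0$ define
\begin{equation}
f_L(s)=\sqrt{L^2+s^2}-L,\qquad F_L(s)=s+f_L(s),\qquad
E_L(\lambda)=\inf_{\alpha\in\cA}\int F_L(s).
\end{equation}
Thus $F_L\approx s$ for $s\ll L$ and $F_L\approx2s$ for $s\gg L$. For $L=0$ we have
$E_0=2A$, where
\[
A(\lambda)=\inf_{\alpha\in\cA}\int s
\]
plays the role of the least area. It is positive by \eqref{pairing}. From
$F_L\ge2s-L$ and $s\le F_L\le s+s^2/2L$ we obtain, at each fixed $\lambda$,
\begin{equation}\label{twofacts}
L\,\hat V_N\ge2A-E_L,\qquad\quad \lim_{L\to\infty}E_L=A .
\end{equation}

To have minimizers we regularize. For $0<\delta\le1$ let
\begin{equation}\label{reg}
F(s)=f_\delta(s)+f_{L+\delta}(s)+\tfrac12\delta s^2,\qquad
\cF_\lambda(\alpha)=\int F(s).
\end{equation}
The function $F$ is smooth as a function of $s^2$, and both $F''$ and $F'/s$ lie
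between $\delta$ and a finite constant depending on $\delta$. Also $F'$ is concave
with $F'(0)=0$. Hence
\begin{equation}\label{Fprops}
0<\frac{sF''}{F'}\le1,\qquad F\le sF'\le2F,\qquad sF'\le2s+\delta s^2 .
\end{equation}
Topology enters through the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:stern}
For any smooth metric $\hat h$ on $N$, the functional $\int F(s)$ has a unique
minimizer $\alpha$ in $\cA$. It is the $L^2$ limit of smooth forms $\alpha_j\in\cA$
whose norms $s_j$ satisfy
\begin{equation}\label{stern}
\limsup_{j\to\infty}\int_{\{s_j>0\}}
\Big(s_j\hat R+\frac{F''(s_j)}{F'(s_j)}|\nabla s_j|^2\Big)\le0 .
\end{equation}
In particular, $\int s\hat R\le0$.
\end{lemma}

The next lemma is the central estimate. Its constant does not depend on $L$.

\begin{lemma}\label{lem:cons}
If $\epsilon(\lambda_0)\le1$, then for all $L\ge0$ and $\lambda\ge\lambda_0$,
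\begin{equation}\label{cons}
e^{-15\epsilon(\lambda_0)}\le\frac{E_L(\lambda)}{E_L(\lambda_0)}\le e^{15\epsilon(\lambda_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Work on a compact interval $I\subset[\lambda_0,\infty)$, and let $C_I$ denote
constants that may depend on $I$ but not on $\delta$. Let
$E^\delta(\lambda)=\min_\cA\cF_\lambda$. For a fixed form, \eqref{D} gives
$\partial_\lambda s=-sD(\nu,\nu)$, so
\[
\partial_\lambda\cF_\lambda=\int\Big[\big(F-\tfrac13sF'\big)(K^2-1)-sF'K\sigma(\nu,\nu)\Big].
\]
By \eqref{Fprops},
\begin{equation}\label{dF}
|\partial_\lambda\cF_\lambda|\le\int sF'\Big(\tfrac23|K^2-1|+K|\sigma|\Big).
\end{equation}
In particular $|\partial_\lambda\cF_\lambda|\le C_I\cF_\lambda$ for every form.
Testing with one fixed form bounds $E^\delta$ uniformly in $\delta$. It follows that
$E^\delta$ is Lipschitz on $I$, uniformly in $\delta$. Where $E^\delta$ is
differentiable, its derivative equals $\partial_\lambda\cF_\lambda$ evaluated on
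the minimizer, because the graph of $\cF_{\lambda'}$ on that form touches the graph
of $E^\delta(\lambda')$ from above.

For the minimizer, Lemma~\ref{lem:stern} and \eqref{q} give
$\int sq\le\frac23\epsilon^2\int s$. We use this for the separate terms of $q$,
together with the Cauchy--Schwarz inequality and
$|K^2-1|\le(1+\epsilon^2-K^2)+\epsilon^2$. The result is
\[
\int s\,|K^2-1|\le2\epsilon^2\!\int s,\qquad
\int s\,|\sigma|\le\sqrt{\tfrac23}\;\epsilon\!\int s .
\]
Insert these in \eqref{dF}, with $K\le\sqrt2$ and $sF'\le2s+\delta s^2$. Since
$\frac83\epsilon^2+\frac4{\sqrt3}\epsilon\le5\epsilon$ for $\epsilon\le1$, and
$s\le F_L(s)$,
\begin{equation}\label{dE}
\Big|\frac{dE^\delta}{d\lambda}\Big|\le5\epsilon\int F_L(s)+C_I\,\delta\int s^2
\qquad\text{for almost every }\lambda\in I.
\end{equation}

It remains to remove $\delta$. We have
$F_L-2\delta\le F-\frac12\delta s^2\le F_L$. Testing the upper bound on fixed forms
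gives $\limsup_{\delta\to0}E^\delta\le E_L$. The lower bound, applied to the
minimizer, gives $E^\delta\ge\int F_L(s)+\frac12\delta\int s^2-2\delta\hat V_N$, and
$\int F_L(s)\ge E_L$. So at each $\lambda$, as $\delta\to0$,
\begin{equation}\label{limits}
E^\delta\to E_L,\qquad \int F_L(s)\to E_L,\qquad \delta\int s^2\to0 .
\end{equation}
Integrate \eqref{dE} and let $\delta\to0$ along a sequence. The derivatives are
uniformly bounded, so Fatou's lemma gives
$|E_L(\lambda_2)-E_L(\lambda_1)|\le\int_{\lambda_1}^{\lambda_2}5\epsilon E_L\,d\lambda$.
Thus $E_L$ is Lipschitz on $I$ and $|d\log E_L/d\lambda|\le5\epsilon$ almost
everywhere. Finally, $\int_{\lambda_0}^\infty5\epsilon\,d\lambda=15\epsilon(\lambda_0)$.
\end{proof}

\paragraph{Proof of (a).}
Choose $\lambda_0$ with $15\epsilon(\lambda_0)\le0.1$, and put $m=A(\lambda_0)>0$.
By \eqref{twofacts} we can then fix $L>0$ with $E_L(\lambda_0)\le1.1\,m$. Apply
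Lemma~\ref{lem:cons} to $E_0=2A$ and to $E_L$. For all $\lambda\ge\lambda_0$,
\begin{equation}\label{numbers}
A(\lambda)\ge e^{-0.1}m>0.9\,m,\qquad E_L(\lambda)\le1.1\,e^{0.1}m<1.25\,m .
\end{equation}
The first inequality in \eqref{twofacts} now gives
\begin{equation}
\hat V_N(\lambda)\ge\frac{2A-E_L}{L}\ge\frac m{2L}\qquad\text{for all }\lambda\ge\lambda_0 .
\end{equation}
Hence $V_\infty>0$. \hfill$\square$

\paragraph{Proof of (b).}
Keep $m$ and $L$ as above and fix $\lambda\ge\lambda_0$. Take $\delta$ small and then
$j$ large in Lemma~\ref{lem:stern}. By \eqref{stern}, \eqref{limits} and
\eqref{numbers}, we obtain a smooth form in $\cA$ whose norm $s$ satisfies
\begin{equation}\label{goodform}
\int s\ge0.9\,m,\qquad \int F_L(s)\le1.3\,m,\qquad
\int_{\{s>0\}}\Big(e^{2\lambda/3}sq+\frac{F''}{F'}|\nabla s|^2\Big)\le b^2m .
\end{equation}
For the last bound we used $\frac23b^2\int s\le\frac23(1.3)\,b^2m<b^2m$.

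Since $2s-F_L\le\min(s,L)$, the first two bounds give $\int\min(s,L)\ge m/2$. Let
$\bar V=\sup_\lambda\hat V_N$ and $s_0=m/(4\bar V)$. The set $\{s\le s_0\}$
contributes at most $m/4$ to this integral, so $\{s>s_0\}$ has $\hat h$-volume at
least $m/(4L)$.

For $0<s\le s_0$ we have $F'\le2+s_0$ and
$F''\ge L^2\big((L+1)^2+s_0^2\big)^{-3/2}$. So \eqref{goodform} and the
Cauchy--Schwarz inequality bound $\int_{\{0<s\le s_0\}}|\nabla s|$ independently of
$\lambda$ and $\delta$. By the coarea formula and Sard's theorem there is a regular
value $s_1\in(s_0/2,s_0)$ for which $\{s=s_1\}$ has $\hat h$-area bounded
independently of $\lambda$. Moreover, by \eqref{goodform},
\[
\int_{\{s\ge s_1\}}q\le\frac{2b^2m}{s_0}\,e^{-2\lambda/3}.
\]

Let $\Omega_\lambda$ be the image of $\{s\ge s_1\}$ in $M$. Projection reduces the
volume by at most the degree of the cover and does not increase the integral of $q$.
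The boundary of $\Omega_\lambda$ lies in the image of $\{s=s_1\}$. Each of the four
terms in (b) is at most $\frac32q+\epsilon^2$. Returning to the metric $h$ and using
(a) proves (b). \hfill$\square$

\paragraph{Proof of (c).}
Integrals are now over $M$, again with measure $d\hat V$. We have
$d\hat V/d\lambda=\int(K^2-1)$, the positive part of the integrand is at most
$\epsilon^2$, and $\hat V$ is bounded and positive. Hence
\begin{equation}\label{Kint}
\int_0^\infty d\lambda\int|K^2-1|<\infty .
\end{equation}
By \eqref{flow} and \eqref{D},
\[
\frac d{d\lambda}\int K=\frac23\int K(K^2-1)-\int K(\sigma^2+P).
\]
The first term on the right is integrable in $\lambda$, and $\int K\ge0$. So the
second term is integrable too, and $\int K$ converges. Thus $\int(K-1)$ converges,
and by \eqref{Kint} its limit is zero. Since $K-1\le\epsilon^2$, it follows that
$\int|K-1|\to0$. Dividing by $\hat V$, which is bounded below by (a), gives the first
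two claims.

Let $v_\lambda$ be the density of $d\hat V$ with respect to the volume of $M_0$. Since
$\partial_\lambda\log v_\lambda\le\epsilon^2$, it converges pointwise and boundedly to
a limit $v_\infty$. By (a), the set $\{v_\infty=0\}$ fills a fraction of $M_\lambda$
that tends to zero. At a point with $v_\infty>0$, $v_\lambda$ is bounded below. By
Fubini's theorem, almost every such point therefore has
$\int_0^\infty(|K^2-1|+K\sigma^2)\,d\lambda<\infty$, and so
$\int_0^\infty|D|^2d\lambda<\infty$. Then $\int_\lambda^{\lambda+\ell}|D|\,d\lambda'\to0$
uniformly for bounded $\ell$, and the last claim follows from \eqref{D}.
\hfill$\square$

\subsection{Black holes}\label{sec:bh}

Some assumption like (A4) is unavoidable, since any cosmology can be cut off at a
Cauchy surface. The flow from a compact spacelike slice exists for a short time, and
it can be continued as long as it remains in a compact subset of spacetime
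\cite{EH,Ecker}. So without (A4) the theorem is a dichotomy. Either (a)--(d) hold, or
the slices leave every compact set at finite $\lambda$ while their mean curvature
stays positive and bounded.

Crushing singularities \cite{ES} do not produce the second outcome. They are
surrounded by slices of negative mean curvature, which act as barriers. It is proved in
\cite{CSV} (see also \cite[Theorem 2]{CHSV}) that (A4) holds if matter obeys the
dominant and strong energy conditions and the only potential singularities are of the
crushing kind, in the sense of Definition 1 of those papers. Any number of such black
holes may form. Flow lines that stall inside them have $v_\infty=0$ and occupy a
vanishing fraction of the volume.

Assumption (A4) also holds if the geodesics normal to $M_0$ are future complete. In
that case \eqref{tau} below confines the flow, for bounded $\lambda$, to the image of a
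compact set under the normal exponential map.

\subsection{Fate of the universe}\label{sec:fate}

Part (a) excludes a universe that lingers forever at finite volume, the possibility
left open in \cite{KS}. We now prove (d), whose conclusion makes no reference to the
flow. The argument is a volume comparison along normal geodesics, of the kind developed
in \cite{TG}.

The slices $M_\lambda$ are compact spacelike graphs over $M_0$, and hence Cauchy
surfaces. Since $K>0$ they foliate the region that they sweep out, where the metric is
$-K^2d\lambda^2+h_\lambda$. By \eqref{Kmax}, every causal curve from $M_0$ to
$M_\lambda$ has length at most
\begin{equation}\label{tau}
\int_0^\lambda\sqrt{1+\epsilon^2}\,d\lambda'\le\lambda+\tfrac34b^2 .
\end{equation}

Let $\gamma_x$ be the unit-speed geodesic normal to $M_0$ at $x$. It crosses $M_\lambda$
once, transversally, at a proper time $t_\lambda(x)$ that is smooth in $x$. Let
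$C_\lambda\subset M_0$ be the closed set of $x$ for which $\gamma_x$ maximizes proper
time from $M_0$ up to this crossing. These sets decrease with $\lambda$. By global
hyperbolicity, every point of $M_\lambda$ is reached by a maximizing normal geodesic,
and such a geodesic has no focal point before its endpoint \cite{ONeill}. So the map
$\Phi(x)=\gamma_x(t_\lambda(x))$ sends $C_\lambda$ onto $M_\lambda$.

For $e\in T_xM_0$ we have $d\Phi(e)=Z_e+dt_\lambda(e)\,\dot\gamma_x$, where $Z_e$ is the
Jacobi field of the congruence and is orthogonal to $\dot\gamma_x$. Therefore
$|d\Phi(e)|^2=|Z_e|^2-dt_\lambda(e)^2\le|Z_e|^2$. On $C_\lambda$ the Jacobian of $\Phi$
is thus at most $J(x,t_\lambda(x))$, where $J$ is normalized by $J(x,0)=1$. With
$j=e^{-t}J$, this gives
\begin{equation}\label{compare}
\hat V(\lambda)\le\int_{C_\lambda}e^{t_\lambda(x)-\lambda}\,j\big(x,t_\lambda(x)\big)\,dV_0 .
\end{equation}

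Before the first focal point, $w=1-\theta=-\partial_t\log j$ obeys the Raychaudhuri
equation
\begin{equation}\label{ray}
\dot w=-\tfrac23w+\tfrac13w^2+\varsigma^2+P .
\end{equation}
Initially $w\ge-b^2$, so $w\ge-b^2e^{-2t/3}$. Hence $j\le e^{3b^2/2}$, and $j$ has a
limit $j_\infty(x)\ge0$ along every complete maximizing geodesic.

By \eqref{tau}, the integrand in \eqref{compare}, extended by zero outside $C_\lambda$,
is uniformly bounded. It tends to zero if $x$ eventually leaves $C_\lambda$ or if
$t_\lambda(x)$ stays bounded. Let $\mathcal R$ be the set of remaining points. For these,
$\gamma_x$ is complete and maximizing. Fatou's lemma and (a) give
\[
0<V_\infty\le e^{3b^2/4}\int_{\mathcal R}j_\infty\,dV_0 .
\]
So $j_\infty>0$ on a set of positive volume.

Along a geodesic from this set, $\int_0^\infty w\,dt=-\log j_\infty$ is finite. The
negative part of $w$ is integrable, so $w$ is absolutely integrable, and $w(t_k)\to0$ for
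some sequence $t_k\to\infty$. Integrating \eqref{ray} up to $t_k$ shows that
$\int_0^\infty(\frac13w^2+\varsigma^2+P)\,dt<\infty$. Then $\dot w$ is integrable, so
$w\to0$. This proves (d). \hfill$\square$

\medskip
These observers also measure the tidal forces of de Sitter space, after averaging in
time. In a parallel frame let $B=\frac13\theta\,\mathrm{Id}+\varsigma$. We have shown that
$B-\frac13\mathrm{Id}$ is square integrable. The tidal tensor is $-\dot B-B^2$.
Integrating by parts, its average against any fixed smooth, compactly supported window
function, translated to late times, tends to the de Sitter value
$-\frac19\KL^2\,\mathrm{Id}$.

\subsection{Implications for inflation}

Under (A1)--(A4), no homogeneous initial patch is needed for inflation. The result holds
for any $\Lambda>0$, however small compared with the initial density and curvature. It
applies in particular to the periodic boundary conditions used in numerical work. Note
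that $P=4\pi G_N(\rho+3p)$, where $p$ is the mean pressure. For matter with $p\ge0$, such
as dust and radiation, parts (c) and (d) therefore show that the density dilutes in an
integrated sense over the whole slice and along the inflating geodesics.

The theorem is not the full no-hair conjecture. It does not give pointwise convergence of
the curvature, and the exponential rate in (b) is established on a definite fraction of
space, not on all of it. We obtain no lower bound on $V_\infty$ in terms of the initial
slice alone, because $L$ is chosen on the slice $M_{\lambda_0}$. Finally, we use the strong
energy condition, which \cite{KS} did not need for the absence of a crunch. It makes
$\epsilon$ integrable in Lemma~\ref{lem:cons}. A massless scalar field satisfies it, but an
inflaton rolling on a non-constant potential is not covered.

\section{Closed universes}

Assumption (A2) is sharp: the theorem fails for \emph{every} closed 3-manifold with a metric
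$h$ of positive scalar curvature. Scale $h$ so that $R_h\ge\frac23\KL^2$, and choose $k>0$
with $\Ric_h\ge-2k^2h$. Consider
\[
g=-dt^2+\cos^2(kt)\,h,\qquad |t|<\frac{\pi}{2k},
\]
and define $T_{\mu\nu}$ by Einstein's equations. For $n=\partial_t$, the constraint gives
$\rho\ge0$, and $P=3k^2+\frac13\KL^2>0$. For an $h$-unit vector $e$, the null vector
$\zeta=n+e/\cos(kt)$ satisfies
\[
8\pi G_N\,T(\zeta,\zeta)=\frac{2k^2+\Ric_h(e,e)}{\cos^2(kt)}\ge0 .
\]
There is no momentum density. So on the vectors $n+\beta e/\cos(kt)$ the quadratic forms in
both energy conditions are affine in $\beta^2$. They are non-negative at $\beta^2=0$ and at
$\beta^2=1$, and hence (A3) holds.

Any slice with constant $t<0$ satisfies (A1). Its flow is $dt/d\lambda=-3k\tan(kt)$, which
exists for all $\lambda$ and approaches $t=0$, so (A4) holds. The volume stays bounded and
the universe recollapses. Thus, among orientable topologies, (A1), (A3) and (A4) force
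inflation precisely for the ``flat'' and ``open'' ones.

\appendix

\section{Level surfaces and scalar curvature}\label{app}

Here we prove Lemma~\ref{lem:stern}. All quantities refer to a fixed metric on $N$, with
scalar curvature $\hat R$, and $F$ is given by \eqref{reg}.

\paragraph{Minimizers.}
The functional $\int F(|\alpha|)$ is continuous, coercive and uniformly convex on $L^2$. So
it has a unique minimizer in each closed affine subspace, and minimizing sequences converge to
it in $L^2$. This applies to $\cA$ and to each single cohomology class. In either case the
minimizer is locally $du$, where $u\in H^1$ solves
\begin{equation}\label{EL}
\dv\Big(\frac{F'(|du|)}{|du|}\nabla u\Big)=0 .
\end{equation}
This is a smooth, uniformly elliptic equation for a scalar. Its solutions are smooth, by the
De Giorgi--Nash and Schauder theory \cite{LU}.

\paragraph{A rational class.}
Let $\alpha$ be the minimizer in a non-zero rational class. Then $\alpha=du$ for a smooth map
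$u$ from $N$ to a circle, with level sets $\Sigma_z$. Following Stern \cite{Stern}, we show that
\begin{equation}\label{ratstern}
\int_{\{s>0\}}\Big(s\hat R+\frac{F''}{F'}|\nabla s|^2\Big)\le4\pi\int\chi(\Sigma_z)\,dz .
\end{equation}

On $\{s>0\}$ let $\II$, $H=\dv\nu$ and $R_\Sigma$ be the second fundamental form, mean curvature
and scalar curvature of the level sets, and let $\nabla^\Sigma$ be the tangential gradient. Put
$\psi=sF''/F'\in(0,1]$. Equation \eqref{EL} reads $sH=-\psi\,\partial_\nu s$, and $d\alpha=0$
gives $s\nabla_\nu\nu=\nabla^\Sigma s$. Commuting derivatives and using the Gauss equation,
\begin{equation}\label{gauss}
\dv(\nabla_\nu\nu-H\nu)=\Ric(\nu,\nu)+|\II|^2-H^2
=\tfrac12\big(\hat R-R_\Sigma+|\II|^2-H^2\big).
\end{equation}
Consider the vector field
\[
Z=s(\nabla_\nu\nu-H\nu)=\nabla^\Sigma s+\psi\,(\partial_\nu s)\,\nu .
\]
It satisfies
\[
Z\cdot\nabla s=|\nabla^\Sigma s|^2+\psi(\partial_\nu s)^2\ge0,\qquad
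\dv Z=s\dv(\nabla_\nu\nu-H\nu)+\frac{Z\cdot\nabla s}{s}.
\]
Since $\psi\le1$, we have both $Z\cdot\nabla s\ge s^2H^2$ and
$Z\cdot\nabla s\ge\psi|\nabla s|^2$. The two forms of \eqref{gauss} then give
\begin{align}
\dv Z&\ge s\Ric(\nu,\nu)+s|\II|^2,\label{div1}\\
2\dv Z&\ge s(\hat R-R_\Sigma)+\frac\psi s|\nabla s|^2 .\label{div2}
\end{align}

Let $\eta_i(s)$ be smooth non-decreasing functions that vanish near $s=0$ and increase to $1$ on
$s>0$ as $i\to\infty$. The divergence theorem gives
\[
\int\eta_i(s)\dv Z=-\int\eta_i'(s)\,Z\cdot\nabla s\le0 .
\]
By \eqref{div1}, $\dv Z$ is bounded below. So by monotone convergence it is integrable on
$\{s>0\}$, with non-positive integral. By \eqref{div1} again, $s|\II|^2$ is integrable, and by the
Gauss equation so is $sR_\Sigma$. Almost every $z$ is a regular value, so the coarea formula and
the Gauss--Bonnet theorem give $\int_{\{s>0\}}sR_\Sigma=4\pi\int\chi(\Sigma_z)\,dz$. Integrating
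\eqref{div2} proves \eqref{ratstern}.

\paragraph{Removing the spheres.}
The regular level sets are closed orientable surfaces, so only their spherical components
contribute positively to \eqref{ratstern}. We minimized over $\xi+W$ in order to eliminate these.

Let $\alpha$ now be the minimizer in $\cA$, and let $\omega=*\big(F'(s)\alpha/s\big)$. The
Euler--Lagrange equation says that $\int\beta\wedge\omega=0$ for every closed $\beta$ with
$[\beta]\in W$. Hence $\omega$ is closed, and its integral over every embedded sphere vanishes.

The class $\xi$ is integral and $W$ is spanned by integral classes. So there are rational classes
$\xi_j\in\xi+W$ converging to $[\alpha]$, and they are non-zero by \eqref{pairing}. Let $\alpha_j$
be the minimizer in the class $\xi_j$, and let $\omega_j=*\big(F'(s_j)\alpha_j/s_j\big)$. Comparing
$\alpha_j$ with $\alpha$ plus the harmonic representative of $\xi_j-[\alpha]$ shows that $\alpha_j$
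is a minimizing sequence in $\cA$. So $\alpha_j\to\alpha$ in $L^2$. The map $\alpha\mapsto\omega$ is
pointwise Lipschitz, so $\omega_j\to\omega$ in $L^2$ as well. The harmonic representative of
$[\omega_j]-[\omega]$ therefore has supremum norm $\kappa_j\to0$.

Let $S$ be a spherical component of a regular level set of $\alpha_j$, oriented by its normal
$\nu_j$. Then
\begin{equation}\label{flux}
0<\int_SF'(s_j)=\int_S\omega_j=\int_S(\omega_j-\omega)\le\kappa_j\Area(S).
\end{equation}
In particular $S$ is non-trivial in real homology. Fix closed two-forms representing an integral
basis of $H^2(N;\mathbb R)$. One of them has integral at least $1$ in absolute value over $S$. So
$\Area(S)\ge a_0$, for a constant $a_0>0$ independent of $S$ and $j$.

Let $U_j$ be the union of all these spheres. It is open, because the level sets form a fibration
over the open set of regular values. Let $n_j(z)$ be the number of spheres at level $z$. Integrate
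\eqref{flux} over $z$, using the coarea formula and $F'(s)\ge\delta s$:
\[
\delta\int_{U_j}s_j^2\le\kappa_j\int_Ns_j\longrightarrow0 .
\]
By the coarea formula and the Cauchy--Schwarz inequality,
\[
a_0\int n_j(z)\,dz\le\int_{U_j}s_j\longrightarrow0 .
\]
The right side of \eqref{ratstern} for $\alpha_j$ is at most $8\pi\int n_j\,dz$, so \eqref{stern}
follows. Dropping the gradient term and using $s_j\to s$ in $L^2$ gives $\int s\hat R\le0$.
\hfill$\square$

\end{document}
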